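\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cRT}{\mathcal{RT}}
\newcommand{\cPT}{\mathcal{PT}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cPG}{\mathcal{PG}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
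\DeclareMathOperator{\UConf}{UConf}

\begin{document}
\noindent{\LARGE\bf Quadratic and transcendental Hilbert series in categories of trees and graphs}\\

{\small
\begin{quote}
Ramos proved that finitely generated modules over the category of planar rooted trees with contractions have algebraic Hilbert series. We show that these series all lie in $\Q(t,\sqrt{1-4t})$, identify the ring they span, and list the possible growth types of their coefficients. The same is done in every genus. We then remove the planar structure, and prove that the resulting Hilbert series are rational or transcendental. If the support of the module excludes no tree as a minor, the coefficients are asymptotic to $Cn^\alpha\kappa^n$, where $\kappa$ is Otter's constant.
\end{quote}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{The setup}

Fix a field, and let $\mathcal C$ be a category whose objects are finite graphs, possibly with extra structure. A \emph{$\mathcal C^{op}$-module} is a contravariant functor $M$ from $\mathcal C$ to finite dimensional vector spaces. Its \emph{Hilbert series} is
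\[
H_M(t)=\sum_G \dim M(G)\,t^{|G|}=\sum_{n\ge0}h_M(n)t^n,
\]
where $G$ runs over isomorphism classes and $|G|$ is the number of edges.

Our morphisms will be edge contractions. We write $\cT$, $\cRT$ and $\cPT$ for the categories of trees, rooted trees and planar rooted trees. We write $\cG_g$ for the category of connected graphs of genus (first Betti number) $g$, and $\cPG_g$ for its rigidified version. Thus $\cG_0=\cT$ and $\cPG_0=\cPT$. Barter \cite{Barter} and Proudfoot and Ramos \cite{PR1,PR2} used the Gr\"obner theory of Sam and Snowden \cite{SS} to prove Noetherianity for these categories.

Ramos \cite{Ramos} showed that $H_M$ is algebraic for every finitely generated $\cPT^{op}$-module. For a finitely generated module over $\cT^{op}$ or $\cRT^{op}$, he deduced the same for the \emph{Hilbert--Dyck series} $HD_M$, which is the Hilbert series of the pullback of $M$ to $\cPT^{op}$. Algebraicity was later extended to edge-labeled trees in \cite{MRT}. These results do not bound the degree of the series, and they give an estimate $h_M(n)\sim Cn^\alpha\rho^n$ only along residue classes of $n$. Ramos asked whether $C$, $\alpha$ and $\rho$ can be found, and how they compare with the constants for the Catalan numbers. He also indicated, without carrying it out, an extension to higher genus, and he left aside the Hilbert series of $\cT^{op}$-modules themselves. We address all three matters.

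\subsection{The main theorems}

Let $\TT$ be the set of planar rooted trees. For $A\subseteq\TT$ put $A(t)=\sum_{T\in A}t^{|T|}$, so that $\TT(t)$ is the Catalan series $c(t)=(1-\sqrt{1-4t})/2t$. The \emph{product} of two planar rooted trees is formed by identifying their roots, with the first tree on the left. A \emph{class} is a possibly empty subset of $\TT$ closed under contraction, and it is \emph{proper} if it is not $\TT$. A pair of classes $(A,B)$ is \emph{admissible} if $B$ is closed under products. For such a pair we set
\[
Q_{A,B}(t)=\frac1{1-tA(t)-tB(t)}.
\]
Let $\cR$ be the ring generated over $\Z[t]$ by all of these series.

\begin{thmab}\label{A}
Let $M$ be a finitely generated $\cPG_g^{op}$-module. Then
\[
H_M(t)\in\Q\big(t,\sqrt{1-4t}\big).
\]
More precisely, $\cR$ lies in this field, and the abelian group generated by the Hilbert series of all such modules is exactly $t^g\cR$.
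\end{thmab}

In particular, every Hilbert--Dyck series is rational or quadratic. The field cannot be made smaller, as the trivial $\cPT^{op}$-module has Hilbert series $c(t)$.

Call $M$ \emph{wide} if every tree is a minor of some graph $G$ with $M(G)\ne0$, and \emph{narrow} otherwise. Let $\Omega$ be the set of reciprocals of the radii of convergence of the nonconstant series $Q_{A,B}$.

\begin{thmab}\label{B}
Let $M$ be a finitely generated $\cPG_g^{op}$-module such that $H_M$ is not a polynomial. Then $h_M(n)\sim Cn^\alpha\rho^n$ for some $C>0$, where:
\begin{enumerate}
\item If $M$ is wide, then $\rho=4$ and $\alpha\in\{-\frac32\}\cup\{-\frac12,0,\frac12,1,\ldots\}$. We have $C\in\Q$ if $\alpha\in\Z$, and $C\sqrt\pi\in\Q$ otherwise.
\item If $M$ is narrow, then $H_M$ is rational, $\rho\in\Omega\setminus\{4\}$, $\alpha\in\{0,1,2,\ldots\}$, and $C\in\Q(\rho)$.
\end{enumerate}
Every pair $(\alpha,\rho)$ listed here occurs. The set $\Omega$ is a closed, well-ordered subset of $[1,4]$, and $4$ is a limit point of it.
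\end{thmab}

The proofs do not use \cite{Ramos}. In place of push-down automata we use a triangular system of linear equations, which computes $H_M$, and hence $C$, $\alpha$ and $\rho$, from a Gr\"obner basis.

Two special cases are known in another language. Contraction of planar rooted trees corresponds to pattern containment of $231$-avoiding permutations \cite{AB}. Under this dictionary, the rationality of proper classes is due to Mansour and Vainshtein \cite{MV} and Albert and Atkinson \cite{AA}. The half-integer exponents for principal projective $\cPT^{op}$-modules appear in work of Janson \cite{Janson}. The equivalence relation on trees that we use comes from the theory of piecewise testable languages \cite{BSS}.

\subsection{Other categories of graphs}

One would most like such theorems for $\cT$ and $\cG_g$ themselves, where each graph is counted once. Let $\kappa=2.9557\ldots$ be the exponential growth rate of the number of unlabeled trees \cite{Otter}.

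\begin{thmab}\label{C}
Let $M$ be a finitely generated module over $\cRT^{op}$ or $\cG_g^{op}$.
\begin{enumerate}
\item If $M$ is wide, then $h_M(n)\sim Cn^\alpha\kappa^n$ for some $C>0$ and $\alpha\in\frac12\Z$. If $M$ is narrow, then $\limsup h_M(n)^{1/n}<\kappa$.
\item Suppose $M$ is a wide module over $\cRT^{op}$ or $\cT^{op}$, and let $\alpha'$ be the exponent that Theorem \ref{B} assigns to $HD_M$. Then $\alpha=\alpha'$ in the first case, and $\alpha=\alpha'-1$ in the second.
\end{enumerate}
\end{thmab}

\begin{thmab}\label{D}
Let $M$ be a finitely generated module over $\cRT^{op}$ or $\cG_g^{op}$. Then $H_M$ is either rational or transcendental. If $M$ is wide, then $H_M$ is transcendental, and in fact satisfies no nonzero linear differential equation over $\mathbb C(t)$.
\end{thmab}

We give no asymptotic formula for narrow modules in Theorem \ref{C}, and one of the form $Cn^\alpha\rho^n$ need not exist. For instance, the quotient of the trivial $\cRT^{op}$-module supported on trees of height at most two has $h_M(n)$ equal to the number of partitions of $n$.

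The closest work to Theorem \ref{C} that we know is that of Woods \cite{Woods} on probabilities of finite-state properties of unlabeled rooted trees. Our proof borrows the splitting of an unlabeled tree into a fixed part and a repeated part \cite{PS,GJW}, cycle pointing \cite{BFKV}, and the reduction of a graph to its kernel \cite{Wright}. The wide case of Theorem \ref{D} adapts an argument used for the Lambert function \cite{Gerhold}.

\section{Background}

\subsection{Categories of graphs}

Graphs are finite and connected, and may have loops and multiple edges. A contraction collapses the edges of a forest; see \cite[Section 2]{PR2}. The edges of a planar rooted tree are the matched pairs of letters in its Dyck word, and a planar contraction deletes some of these pairs. A module is \textbf{finitely generated} if some finite set of its elements lies in no proper submodule.

\begin{definition}
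A \textbf{rigidified graph} of genus $g$ is a graph with a planar rooted spanning tree, together with an ordering and orientation of the $g$ remaining edges. We record it as a planar rooted tree with \textbf{pins} $z_1,\dots,z_{2g}$ placed on its vertices, where $z_{2i-1}$ and $z_{2i}$ mark the ends of the $i$-th extra edge. A morphism of $\cPG_g$ is a planar contraction of spanning trees that carries each pin to the pin of the same name.
\end{definition}

\begin{theorem}[\cite{Barter,PR1,PR2}]\label{wqo}
For every rigidified graph $G_0$, any set of isomorphism classes of morphisms $G\to G_0$ has finitely many minimal elements under factorization. Pullback along the forgetful functors $\cPG_g\to\cG_g$ and $\cPT\to\cRT$ preserves finite generation.
\end{theorem}

\begin{definition}
A \textbf{decorated tree} is a planar rooted tree whose edges are red or black, and whose vertices carry finite multisets of pins. Its \textbf{weight} is the number of red edges plus the number of pins. Trees of weight zero are \textbf{plain}, and we identify them with the elements of $\TT$. We write $X\le Y$ if $X$ is obtained from $Y$ by contracting black edges.

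The product is written $XY$, and $\bullet$ is the plain tree with one vertex. We write $\pl X$, respectively $[X]$, for the result of joining a new root to the root of $X$ by a black, respectively red, edge.
\end{definition}

A \textbf{coloring} of a rigidified graph $G$ is a decorated tree obtained by coloring the edges of its spanning tree. A morphism $G\to G_0$ is the same thing as a coloring of $G$ that becomes $G_0$ when its black edges are contracted. We call such a coloring a \textbf{$G_0$-tree}. The order in Theorem \ref{wqo} is then $\le$. The next lemma is the Gr\"obner degeneration of \cite{SS}.

\begin{lemma}\label{grobner}
Let $M$ be a finitely generated $\cPG_g^{op}$-module. There are finitely many rigidified graphs $G_i$, and downward closed sets $D_i$ of $G_i$-trees, such that
\[
\dim M(G)=\sum_i\#\{X\in D_i\mid X\text{ is a coloring of }G\}.
\]
Conversely, every finite family of such sets arises from a finitely generated module.
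\end{lemma}

\begin{proof}
Filter $M$ so that each quotient is generated by one element. Such a quotient is $P_i/N_i$, where $P_i(G)$ has as basis the morphisms $G\to G_i$. Order this basis lexicographically, by listing the red edges in depth-first order. A contraction induces an order preserving injection on edges, so the leading terms of elements of $N_i$ form an upward closed set. Let $D_i$ be its complement. For the converse, let $N_i$ be spanned by the $G_i$-trees outside $D_i$.
\end{proof}

In particular, $\dim M(G)$ is bounded by a polynomial in $|G|$.

\begin{lemma}\label{wide}
Let $M$ be a finitely generated $\cPG_g^{op}$-module.
\begin{enumerate}
\item If $M$ is narrow, then some proper class $\cY$ contains the spanning tree of every $G$ with $M(G)\ne0$.
\item If $M$ is wide, then there is a constant $e$ such that every $T\in\TT$ is a contraction of the spanning tree of some $G$ with $M(G)\ne0$ and $|G|\le|T|+e$.
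\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the trees that do not have the excluded tree as a minor.

For (2), let $U_m$ be the complete $m$-ary tree of depth $m$. It has a unique planar structure up to isomorphism, and contracts onto $T$ when $m=|T|$. Choose $G$ with $M(G)\neq0$ that has $g+1$ disjoint copies of $U_{m+1}$ as a minor. One copy avoids the extra edges, so the spanning tree of $G$ contracts onto $U_{m+1}$ as an unrooted tree. Collapsing a branch at the center of $U_{m+1}$ that contains the image of the root, we obtain a rooted contraction onto $U_m$, and hence a planar contraction onto $T$. Take a coloring of $G$ lying in some $D_i$, and contract all black edges that do not survive in $T$. The result is still in $D_i$, and has boundedly many more edges than $T$.
\end{proof}

\subsection{Types of decorated trees}

\begin{definition}
Fix an integer $k\geq 0$. The \textbf{type} $\tau(X)$ of a decorated tree $X$ is the set of all $Z\le X$ with at most $k$ black edges. We write $X\sim Y$ if $\tau(X)=\tau(Y)$. The type consisting of all plain trees with at most $k$ edges is denoted $\top$. We write $\sigma\prec\tau$ if $\sigma$ has smaller weight than $\tau$, or if $\sigma\subsetneq\tau$.
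\end{definition}

There are finitely many types of each weight. The trees below $XY$ are the $X'Y'$ with $X'\le X$ and $Y'\le Y$. Those below $\pl X$ are the $X'$ and $\pl{X'}$, and those below $[X]$ are the $[X']$. Hence the three operations are well defined on types, and preserve inclusions. We will often use the following immediate facts:
\begin{itemize}
\item if $X\le Y\le Z$ and $X\sim Z$, then $X\sim Y$;
\item $\tau(X)\preceq\tau(Z)$ whenever $Z$ is one of $XY$, $YX$, $\pl X$, $[X]$.
\end{itemize}
For $X$ of type $\tau$, put
\[
A_\tau=\{F\in\TT\mid \pl FX\sim X\},\qquad B_\tau=\{F\in\TT\mid\pl XF\sim X\}.
\]

\begin{lemma}\label{types}
The pair $(A_\tau,B_\tau)$ is admissible. If $\pl XX\le Y$ and $Y\sim X$, then $\tau(X)=\top$.
\end{lemma}

\begin{proof}
Both sets are classes by the first fact above. If $F,F'\in B_\tau$, then $\pl XFF'\sim XF'$ and $X\le XF'\le\pl XF'\sim X$. So $FF'\in B_\tau$.

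In the second statement, comparing weights shows that $X$ is plain, and then $\pl XX\sim X$. Let $F=\pl{F_1}F_2$ be plain with at most $k$ edges. By induction on $|F|$ we have $F_1,F_2\le X$. Thus $F\le\pl XX$, and so $F\le X$.
\end{proof}

By Theorem \ref{wqo}, each $D_i$ in Lemma \ref{grobner} is cut out by finitely many excluded trees. It is therefore a union of types once $k$ is large. We obtain a finitely supported function $\lambda$ from types to nonnegative integers with
\begin{equation}\label{lambda}
\dim M(G)=\sum_{X\text{ a coloring of }G}\lambda(\tau(X)).
\end{equation}
Similarly, for large $k$ a given proper class is a union of plain types other than $\top$.

\subsection{Tame series}

\begin{definition}
Fix $0<r<1$, and put $s=\sqrt{1-t/r}$. Let $F$ be a power series with nonnegative coefficients. We call $F$ \textbf{small} if its radius of convergence exceeds $r$. We call $F$ \textbf{critical} if:
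\begin{itemize}
\item[(a)] $F$ converges for $|t|<r$, continues analytically across every point $t\ne r$ with $|t|=r$, and near $t=r$ is a meromorphic function of $s$;
\item[(b)] $F'(t)\to\infty$ as $t\uparrow r$.
\end{itemize}
We call $F$ \textbf{tame} if it is small or critical, and we then write $p(F)\ge0$ for the order of its pole at $s=0$.
\end{definition}

Let $F$ be critical and $p=p(F)$. If $p>0$ then $F\sim\eta s^{-p}$, and if $p=0$ then $F=F(r)-\eta s+O(s^2)$. In both cases $\eta>0$. Singularity analysis \cite[Chapter VI]{FS} gives
\begin{equation}\label{transfer}
[t^n]F\sim\frac{\eta}{\Gamma(p/2)}\,n^{p/2-1}r^{-n}\quad(p>0),\qquad
[t^n]F\sim\frac{\eta}{2\sqrt\pi}\,n^{-3/2}r^{-n}\quad(p=0).
\end{equation}

\begin{lemma}\label{tame}
\begin{enumerate}
\item Tame series are closed under nonnegative linear combinations, products and derivatives. For nonzero tame $F_1,F_2$ we have $p(F_1+F_2)=\max_i p(F_i)$ and $p(F_1F_2)=p(F_1)+p(F_2)$.
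\item Let $F_1,\dots,F_m$ be tame and finite at $r$. Let $P$ be a power series with nonnegative coefficients, convergent at a point whose coordinates exceed the $F_i(r)$. Then $P(F_1,\dots,F_m)$ is tame and finite at $r$. It is small if every $F_i$ is.
\item Let $\Lambda$ be critical, with $\Lambda(0)=0$, $\Lambda'(0)>0$ and $\Lambda(r)=1$. If $L$ is tame and $L\le\Lambda$ coefficientwise, then $1/(1-L)$ is tame. Its pole order is $1$ if $L=\Lambda$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (a) holds for small series, and is preserved by the operations in (1) and (2). The derivative of a critical series has a pole at $s=0$, so it is critical. The result of any of the other operations is small unless some nonzero term involves a critical series $F$. In that case its derivative is at least a positive multiple of $F'$ on $[r/2,r)$, which gives (b). Leading coefficients at $s=0$ are positive, so they cannot cancel.

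In (3), if $L\ne\Lambda$ then $L(r)<1$ and (2) applies. The function $1-\Lambda$ has a simple zero at $s=0$. It has no other zero with $|t|\le r$, by the triangle inequality and $\Lambda'(0)>0$.
\end{proof}

\section{The proofs of Theorems \ref{A} and \ref{B}}

Let $H_\tau=\sum_{\tau(X)=\tau}t^{|X|}$. By \eqref{lambda},
\begin{equation}\label{HM}
H_M=t^g\sum_\tau\lambda(\tau)H_\tau.
\end{equation}
The key point is that the equation for $H_\tau$ is linear for every type except $\top$.

\begin{proposition}\label{rec}
Let $\tau\ne\top$, and let $n_\tau$ be the number of one-vertex trees of type $\tau$. Then
\[
H_\tau=Q_{A_\tau,B_\tau}\cdot\Big(n_\tau+t\sum_{\pl\sigma\sigma'=\tau}H_\sigma H_{\sigma'}+t\sum_{[\sigma]\sigma'=\tau}H_\sigma H_{\sigma'}\Big),
\]
where both sums are restricted to $\sigma,\sigma'\prec\tau$.
\end{proposition}

\begin{proof}
A tree of type $\tau$ with at least one edge is uniquely $\pl{X_1}X_2$ or $[X_1]X_2$. In the second case both $X_i$ have smaller weight than $\tau$. In the first case both have type $\preceq\tau$, and by Lemma \ref{types} they do not both have type $\tau$. If $X_2$ has type $\tau$, then $\pl{X_1}X_2$ has type $\tau$ exactly when $X_1\in A_\tau$. If $X_1$ has type $\tau$, the condition is $X_2\in B_\tau$. These two cases contribute $t(A_\tau(t)+B_\tau(t))H_\tau$. Now solve for $H_\tau$.
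\end{proof}

\begin{example}
Take $k=0$ and let $\tau$ be the type of a red edge. Then $H_\top=c$ and $A_\tau=B_\tau=\TT$, so $H_\tau=tc^2/(1-2tc)=tc'(t)$. As expected, this counts trees with a marked edge.
\end{example}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\tau\ne\top$ be plain. By Lemma \ref{types}, the classes $A_\tau$ and $B_\tau$ are unions of types $\prec\tau$. Induction and Proposition \ref{rec} show that $H_\tau$ is rational and lies in $\cR$. Hence every proper class has a rational generating function, and $\cR\subset\Q(t,c)=\Q(t,\sqrt{1-4t})$. The series $H_\top$ is $c=Q_{\TT,\emptyset}$ minus the sum of the other plain $H_\tau$, so it lies in $\cR$. A second induction gives $H_\tau\in\cR$ for all $\tau$. By \eqref{HM}, $H_M\in t^g\cR$.

For the converse, let $\mathcal H$ be the set of Hilbert series of finitely generated $\cPT^{op}$-modules. By Lemma \ref{grobner}, it consists of the finite sums of generating functions $D(t)$, where $D$ is a downward closed set of pinless trees of a fixed weight. Placing all $2g$ pins at the root shows that $t^g\mathcal H$ consists of Hilbert series of finitely generated $\cPG_g^{op}$-modules. Clearly $1,t\in\mathcal H$. It remains to show that $\mathcal H$ is closed under products and contains every $Q_{A,B}$.

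Let $D$ and $E$ be two such downward closed sets. The sets
\[
\{X_1[X_2]Y\mid X_1\pl{X_2}\in D,\ Y\in E\},\qquad\{X_1[X_2]Y\mid X_1[X_2]\in D,\ Y\in E\}
\]
are downward closed. In each of them the factorization is recovered by counting red edges from the left. So $D(t)E(t)$ is the sum of their generating functions, plus $E(t)$ if $\bullet\in D$.

Finally, let $(A,B)$ be admissible. The products of trees $\pl F$ with $F\in A$, including the empty product, form a class $A^*$ with $A^*(t)=1/(1-tA(t))$. Let $D$ consist of the trees
\[
F_1\big\langle F_2\big\langle\cdots\pl{F_m[\bullet]F'_m}\cdots\big\rangle F'_2\big\rangle F'_1,\qquad m\ge1,\quad F_i\in A^*,\quad F_i'\in B.
\]
It is downward closed because $A^*$ and $B$ are classes closed under products. We have $1+D(t)=1/(1-tA^*(t)B(t))$, and therefore $Q_{A,B}=A^*(t)(1+D(t))\in\mathcal H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
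Take $r=1/4$. The generating function of a proper class is rational and is bounded by $c(1/4)=2$ on $|t|\le r$, so it is small. It follows that $H_\top$ is critical. Apply Lemma \ref{tame} with $\Lambda=2tc=1-\sqrt{1-4t}$. It shows that $Q_{A,B}$ is small if $A$ and $B$ are both proper, and critical otherwise. By \eqref{HM} and Proposition \ref{rec}, $H_M$ is a polynomial with nonnegative coefficients in $t$, $H_\top$ and the $Q_{A,B}$. Hence it is tame.

A graph with $n$ edges has only polynomially many contractions of a bounded number of edges. If $M$ is wide, Lemma \ref{wide} therefore bounds the $n$-th Catalan number by a polynomial in $n$ times $\sum_{m\le n+e}h_M(m)$. So $H_M$ is critical, and (1) follows from \eqref{transfer}. The coefficient $\eta$ is rational because $\Q(t,s)=\Q(s)$.

If $M$ is narrow, Lemma \ref{wide} bounds $h_M(n)$ by a polynomial in $n$ times $[t^{n-g}]\cY(t)$, so $H_M$ is small. By positivity, its expression can then involve only $t$ and series $Q_{A,B}$ with $A$ and $B$ proper. In particular it is rational.

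Suppose such a $Q_{A,B}$ is not constant. The series $L=tA(t)+tB(t)$ is rational, with nonnegative integer coefficients and $L'(0)\ge1$. It is unbounded on its positive interval of convergence, so $L(x)=1$ for a unique $x$ in that interval, and $x\le1$. As in Lemma \ref{tame}(3), $x$ is a simple pole of $Q_{A,B}$ and the only pole with $|t|\le x$. Positivity prevents cancellation in sums and products of these series. Thus $H_M$ has a unique pole of least modulus, located at one of the points $x$. Partial fractions give (2).

All listed pairs are realized by $t^gc$, by $t^gQ_{\TT,\TT}^{\,p}=t^g(1-4t)^{-p/2}$, and by $t^gQ_{A,B}^{\,\alpha+1}$. These are Hilbert series by the proof of Theorem \ref{A}.

It remains to study $\Omega$. Take a sequence of admissible pairs $(A_i,B_i)\ne(\emptyset,\emptyset)$, with growth rates $\rho_i$. After passing to a subsequence, their indicator functions converge pointwise to those of an admissible pair $(A,B)\ne(\emptyset,\emptyset)$, with growth rate $\rho$. The complements of $A$ and $B$ have finitely many minimal elements. So for large $i$ we have $A_i\subseteq A$ and $B_i\subseteq B$, and hence $\rho_i\le\rho$. The coefficients of any $Q_{A,B}$ satisfy $q_{m+n}\ge q_mq_n$, so its growth rate is $\sup_nq_n^{1/n}$. Since each coefficient stabilizes, $\liminf\rho_i\ge\rho$.

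Every sequence in $\Omega$ thus has a subsequence converging weakly from below to a point of $\Omega$. This shows that $\Omega$ is closed and well-ordered. Taking $B_i=\emptyset$ and finite classes $A_i$ that exhaust $\TT$ shows that $4$ is a limit point.
\end{proof}

\section{The proofs of Theorems \ref{C} and \ref{D}}

From now on $r=1/\kappa$. Let $a(t)$ count isomorphism classes of rooted trees by edges, and put $y=ta(t)$. We use the following results of P\'olya and Otter \cite[Section VII.5]{FS}: the series $y$ is critical, $y(r)=1$, and
\begin{equation}\label{polya}
y=t\psi(t)e^y,\qquad\text{where }\ \psi(t)=\exp\sum_{j\ge2}\frac{y(t^j)}j\ \text{ converges for }|t|<\sqrt r.
\end{equation}

\subsection{Averaging over planar structures}

Formula \eqref{lambda} requires a planar structure, so we choose one at random. Define $\mu,\nu:\TT\to\R_{\ge0}$ recursively by the following identities in the completed monoid algebra of $\TT$:
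\begin{align*}
\sum_T\mu(T)T&=\exp\Big(\sum_T\mu(T)\pl T\Big)\cdot\sum_T\nu(T)T,\\
\sum_T\nu(T)T&=\exp\Big(\sum_{j\ge2}\frac1j\sum_T\mu(T)\pl T^j\Big).
\end{align*}
Then $\nu(\bullet)=1$, and $\mu(T)>0$ for all $T$. Forgetting planar structures makes the algebra commutative, and there $\sum_RR=\prod_R(1-\pl R)^{-1}$, where $R$ runs over rooted trees. Comparing with the recursion shows that the weights $\mu(T)$ of the planar structures on any rooted tree add up to $1$. It also gives $\sum\nu(T)t^{|T|}=\psi(t)$.

Fix $d$ so that $\lambda$ vanishes on types of weight greater than $d$. Let $\mathbb A$ be the real algebra whose basis is the set of types of weight at most $d$, with types of larger weight set to zero. Define a linear operator $b$ on $\mathbb A$ by $b\tau=\pl\tau+[\tau]$. For a planar rooted tree $T$, possibly with pins, let $\chi(T)\in\mathbb A$ be the sum of the types of its colorings. Its coordinates are bounded by a polynomial in $|T|$, and
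\[
\chi(TT')=\chi(T)\chi(T'),\qquad\chi(\pl T)=b\chi(T),\qquad\dim M(G)=\lambda(\chi(G))
\]
for any rigidification of $G$. Put
\[
\Phi=\sum_{T\in\TT}\mu(T)\chi(T)t^{|T|},\qquad\Psi=\sum_{T\in\TT}\nu(T)\chi(T)t^{|T|}.
\]
The coordinates $\Psi_\tau$ are small, and $\Phi_\tau\ne0$ exactly when $\tau$ is pinless. The definition of $\mu$ gives
\begin{equation}\label{Phi}
\Phi=\exp(tb\Phi)\,\Psi.
\end{equation}

\begin{proposition}\label{Phitame}
Every $\Phi_\tau$ is tame, and it is small if $\tau\ne\top$ is plain. For pinless $\tau$, the pole order $p(\Phi_\tau)$ equals the pole order $p(H_\tau)$ computed at $1/4$.
\end{proposition}

\begin{proof}
By \eqref{Phi}, $\Phi_\tau$ is a sum of terms $\frac{t^j}{j!}\Phi_{\sigma_1}\cdots\Phi_{\sigma_j}\Psi_\pi$. There is one term for each expression
\begin{equation}\label{expr}
\tau=\{\sigma_1\}\cdots\{\sigma_j\}\,\pi
\end{equation}
in pinless types, where each $\{\cdot\}$ is $\pl\cdot$ or $[\cdot]$. All $\sigma_i$ are $\preceq\tau$. Let $\tau\ne\top$. By Lemma \ref{types} at most one $\sigma_i$ equals $\tau$, and in that case all the $j$ new edges are black and all other factors are plain. Therefore
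\begin{equation}\label{linear}
\Phi_\tau=N_\tau/(1-\Lambda_\tau),
\end{equation}
where $N_\tau$ collects the terms with all $\sigma_i\prec\tau$, and $\Lambda_\tau\Phi_\tau$ collects the rest. Both $N_\tau$ and $\Lambda_\tau$ are entire functions, with nonnegative coefficients, of $t$, the $\Psi_\pi$, and the $\Phi_\sigma$ with $\sigma\prec\tau$. Moreover $\Lambda_\tau$ involves only plain types, and $N_\tau$ is a polynomial in the $\Phi_\sigma$ of positive weight.

The plain coordinates of $\Phi$ and $\Psi$ add up to $a$ and $\psi$. Allowing all plain choices for the other factors gives
\[
\Lambda_\tau\le\sum_{j\ge1}\frac{j\,t^j}{j!}a^{j-1}\psi=y
\]
coefficientwise. Equality holds exactly when $\tau$ is \emph{absorbing}, meaning that $F\pl XF'\sim X$ for $X$ of type $\tau$ and all plain $F,F'$. Indeed, a pair $F,F'$ for which this fails gives a missing nonzero term with $\pi=\tau(\bullet)$.

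If $\tau\ne\top$ is plain, then by induction $N_\tau$ and $\Lambda_\tau$ are small. So $\Lambda_\tau\ne y$ and $\Lambda_\tau(r)<1$, and $\Phi_\tau$ is small. Consequently $\Phi_\top$ differs from $a$ by a small series, and is critical with no pole. For $\tau$ of positive weight, induction and Lemma \ref{tame} with $\Lambda=y$ show that $\Phi_\tau$ is tame, and that
\begin{equation}\label{poles}
p(\Phi_\tau)=\epsilon_\tau+\max\sum_ip(\Phi_{\sigma_i}).
\end{equation}
Here $\epsilon_\tau$ is $1$ if $\tau$ is absorbing and $0$ otherwise. The maximum is over expressions \eqref{expr} with all $\sigma_i\prec\tau$ and $\Psi_\pi\ne0$.

We may restrict this maximum to $\pi=\tau(\bullet)$. Such an expression exists, as one sees from a smallest tree of type $\tau$. In any other expression, write $\pi$ as a product of factors $\{\sigma'\}$. If every $\sigma'$ is $\prec\tau$, we obtain an expression with $\pi=\tau(\bullet)$ whose sum is at least as large. If some $\sigma'$ equals $\tau$, then the $\sigma_i$ were plain and the original sum was zero.

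Finally, the pinless $H_\tau$ satisfy \eqref{Phi} with $\Psi=1$ and with $\exp(x)$ replaced by $1/(1-x)$. The argument above applies at $1/4$ with $\Lambda=tc^2$. The convergence needed in Lemma \ref{tame}(2) holds because $tc(t)=1/2<1$ at $t=1/4$. So the numbers $p(H_\tau)$ satisfy the same recursion \eqref{poles}, and they too vanish on plain types.
\end{proof}

To handle paths with trees attached, define operators on $\mathbb A$ by
\[
J_T(x)=b(\chi(T)x),\qquad J=\sum_{T\in\TT}\mu(T)J_T\,t^{|T|+1}.
\]
Thus $J(x)=tb(\Phi x)$. The matrix of $J$ is triangular with respect to $\prec$, and has tame entries. Each diagonal entry is a sum of series $t\Phi_\sigma$ over distinct plain $\sigma$, and so is at most $y$. By Lemma \ref{tame}, the entries of $(1-J)^{-1}$ are tame.

\begin{definition}
A series is \textbf{elementary} if it is a polynomial, with small series as coefficients, in the $\Phi_\tau$, their derivatives of all orders, and the entries of $(1-J)^{-1}$.
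\end{definition}

Elementary series are tame, and their derivatives are elementary.

\subsection{Removing the root}

\begin{proposition}\label{elem}
If $M$ is a finitely generated module over $\cRT^{op}$ or $\cG_g^{op}$, then $(tH_M)''$ is elementary.
\end{proposition}

\begin{proof}
Rooted trees, and finite sequences of branches $\pl R$, have generating functions $a$ and $1/(1-y)$, which converge for $|t|<r$. Consider a sum over such data in which the weights are nonnegative and polynomially bounded, and every tree is used at least twice. Such a sum converges for $|t|<\sqrt r$, so it is small. We use this repeatedly.\\

\textbf{CASE: Rooted trees.} Here $H_M=\lambda(\Phi)$.\\

\textbf{CASE: $g=0$.} Let $R$ be a rooted tree, in which the branch $\pl S$ occurs $m_S$ times at the root. Put
\[
\theta(R)=1+\sum_{m_S\ge1}(m_S-1)(|S|+1).
\]
Then $|R|+1=\theta(R)+\sum_{m_S\ge1}(|S|+1)$. By induction, $|R|+1$ is the sum, over $\Aut(R)$-orbits of vertices $v$, of $\theta$ applied to the subtree above $v$.

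Apply this to a tree $U$ rooted at its centroid, or to its two halves if it has two centroids. When $U$ is rerooted at $v$, the additional branch at $v$ is larger than all the others, so it does not affect $\theta$. Hence $\sum_R\theta(R)$, taken over the isomorphism classes of rootings of $U$, equals $|U|+1$. The only exception is when $U$ has the form $S\pl S$, where the sum is $(|U|+1)/2=|S|+1$.

The number $m_S-1$ counts the factorizations $R=R'\pl S^j$ with $j\ge2$. Multiplying by $\dim M(U)t^{|U|}$ and summing over $U$ gives
\begin{equation}\label{unrooted}
(tH_M)'=\lambda\big(\Phi\cdot(1+\Theta)\big)+\sum_T(|T|+1)\mu(T)\,\lambda(\chi(T\pl T))\,t^{2|T|+1},
\end{equation}
where
\[
\Theta=\sum_{j\ge2}\sum_T(|T|+1)\mu(T)\chi(\pl T^j)\,t^{j(|T|+1)}.
\]
The last sum in \eqref{unrooted} and the coordinates of $\Theta$ are small. So $(tH_M)'$ is elementary.\\

\textbf{CASE: $g\ge2$.} Repeatedly deleting leaves from a graph, and then suppressing vertices of valence two, produces its \emph{kernel} $K$. There are finitely many kernels of genus $g$. A \emph{filling} $\xi$ of $K$ assigns a rooted tree $R_v$ to each vertex, and a finite sequence $(R_1,\dots,R_\ell)$ of rooted trees to each oriented edge. Opposite orientations receive reversed sequences. The graph $G_\xi$ is formed by subdividing each edge $\ell$ times and attaching all of the trees. Isomorphism classes of graphs with kernel $K$ correspond to orbits of fillings under $\Aut(K)$, which acts on vertices and half-edges. Burnside's lemma gives
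\[
H_M=\sum_K\frac1{|\Aut(K)|}\sum_{\gamma\in\Aut(K)}\ \sum_{\gamma\xi=\xi}\dim M(G_\xi)\,t^{|G_\xi|}.
\]

Fix a rigidification of $K$. Rigidify $G_\xi$ by taking as extra edges the last segments of the subdivided extra edges of $K$, and by giving the trees of $\xi$ any planar structures. A vertex $v$ of $K$ then contributes a factor $R_v$. A tree edge of $K$ leading to a subtree $X$ contributes $\pl{R_1\pl{R_2\cdots\pl{R_\ell\pl X}\cdots}}$. An extra edge contributes $\pl{R_1\cdots\pl{R_\ell\,z_{2i-1}}\cdots}$ at one end and $z_{2i}$ at the other. It follows that $\dim M(G_\xi)$ is a multilinear function of the vectors $\chi(R_v)$, one for each vertex, and the matrices $J_{R_1}\cdots J_{R_\ell}$, one for each edge. The coefficients are nonnegative and do not depend on $\xi$.

Fix $\gamma$. Average over planar structures with the weights $\mu$, using the same structure on trees that $\gamma$ identifies. For each monomial of the multilinear function, the sum over fixed fillings is a product with one factor for each $\gamma$-orbit of vertices or edges:
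\begin{itemize}
\item a fixed vertex gives a coordinate of $\Phi$;
\item an edge fixed with its orientation gives an entry of $(1-J)^{-1}$;
\item an orbit of size at least two gives a small series;
\item an edge reversed by $\gamma$ carries a palindrome, in which only the middle term can be unrepeated. It gives a small series plus a combination of entries of $J$ with small coefficients.
\end{itemize}
Hence $H_M$ is elementary.\\

\textbf{CASE: $g=1$.} A graph is now an orbit of sequences $(R_1,\dots,R_\ell)$, with $\ell\ge1$, under the dihedral group of order $2\ell$. It has $\sum_i(|R_i|+1)$ edges. Writing $z_i$ also for the type of a one-vertex tree with that pin, we have
\[
\dim M(G)=\lambda\big(z_1\chi(R_1)J_{R_2}\cdots J_{R_\ell}z_2\big).
\]
Apply Burnside's lemma for each $\ell$. The reflections contribute three sums. They range over a tree followed by an even palindrome, a tree followed by an odd palindrome, and a nonempty even palindrome. Their weights are $\frac12$, $\frac14$ and $\frac14$, and they are elementary as in the previous case.

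Let $E_j$ be the total contribution of the rotations of order $j$, and let $\varphi$ be Euler's function. A fixed sequence is $j$ copies of some $(R_1,\dots,R_m)$, and has weight $\varphi(j)/2jm$. By cyclic symmetry,
\begin{equation}\label{rot}
tE_j'=\frac{\varphi(j)}2\sum_{m\ge1}\ \sum_{R_1,\dots,R_m}(|R_1|+1)\dim M(G)\,t^{j\sum_i(|R_i|+1)}.
\end{equation}
The sum $\sum_{j\ge2}E_j$ is small, while $E_1'=\frac12\lambda\big(z_1(t\Phi)'(1-J)^{-1}z_2\big)$. So $H_M'$ is elementary, and so is $(tH_M)''=2H_M'+tH_M''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Apply Lemma \ref{wide} to the pullback of $M$. If $M$ is wide, then $[t^n]a$ is at most a polynomial in $n$ times $\sum_{m\le n+e}h_M(m)$. So the tame series $(tH_M)''$ is critical, and \eqref{transfer} gives the asymptotic formula.

If $M$ is narrow, then every planar structure on a rooted spanning tree of a graph in its support lies in $\cY$. The number of these rooted trees with $n$ edges is thus at most the coefficient of $t^n$ in $\sum_{T\in\cY}\mu(T)t^{|T|}$. This series is small by Proposition \ref{Phitame}. Each tree spans polynomially many graphs of genus $g$, so $H_M$ is small. This proves (1).

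For (2), the series $\lambda(\Phi)$ and $HD_M=\sum\lambda(\tau)H_\tau$ have the same pole order by Proposition \ref{Phitame}. This settles rooted trees. Multiplying on the right by a fixed tree $Y$ of type $\pi$ shows that $H_{\sigma\pi}\ge t^{|Y|}H_\sigma$ coefficientwise. Hence $p(\Phi_{\sigma\pi})\ge p(\Phi_\sigma)$ for pinless types, and so $p(\lambda(\Phi\Theta))\le p(\lambda(\Phi))$. By \eqref{unrooted}, the critical series $\sum(n+1)h_M(n)t^n$ has the same pole order as $HD_M$.
\end{proof}

\subsection{Transcendence}

\begin{proposition}\label{nonD}
A critical elementary series satisfies no nonzero linear differential equation over $\mathbb C(t)$.
\end{proposition}

\begin{proof}
Let $\KK$ be the field of functions meromorphic in a neighborhood of the disc $|t|\le r$. We first show that $y$ is transcendental over $\KK$. Continue $y$ along $(0,r)$, once around $r$, and back along $(0,r)$. This changes $s$ to $-s$, so by \eqref{polya} it produces the real solution $\hat y>1$ of $\hat ye^{-\hat y}=t\psi(t)$. As $t\downarrow0$ we have $\hat y\sim\log(1/t)$. A polynomial equation for $y$ over $\KK$ would also hold for $\hat y$, and would give $\hat y$ a Puiseux expansion at $0$. This is impossible.

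Let $\cL\subset\KK(y)$ be the ring of fractions $P/P_1$, where $P,P_1\in\KK[y]$ have coefficients regular at $t=r$, and $P_1$ is nonzero at $(t,y)=(r,1)$. Every element of $\cL$ has a finite limit as $t\uparrow r$, and is a unit if that limit is nonzero. The ring contains all small series, as well as $a=y/t$ and $e^y=y/(t\psi)$. It therefore contains $\Phi_\sigma$ for all plain $\sigma$. We claim that every elementary series lies in $\cL'=\cL[1/(1-y)]$.

Treat the $\Phi_\sigma$ of positive weight as indeterminates. Left multiplication by $tb\Phi$ on $\mathbb A$ is triangular. Its diagonal entry at $\tau$ is the sum of $t\Phi_\sigma$ over the plain $\sigma$ with $\pl\sigma\tau=\tau$. If $\top$ satisfies this condition, then all plain types do. So each diagonal entry is either $y$, or a small series $\delta$ with $\delta(r)<1$.

An entry of the exponential of a triangular matrix is a finite sum over chains of indices. Each term is a product of off-diagonal entries, times the divided difference of $\exp$ at the diagonal entries along the chain \cite[Section 4.6]{Higham}. If all nodes are small, this divided difference is holomorphic on $|t|\le r$. If all nodes equal $y$, it is a rational multiple of $e^y$. The usual recursion reduces the mixed case to these two, dividing only by units $y-\delta$. Thus the coordinates of $\exp(tb\Phi)\Psi$ are polynomials in the indeterminates with coefficients in $\cL$.

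For $\tau$ of positive weight, we conclude that $\Lambda_\tau\in\cL$, and that $N_\tau$ is a polynomial over $\cL$ in the $\Phi_\sigma$ with $\sigma\prec\tau$. Also $1-\Lambda_\tau$ is either $1-y$ or a unit. By \eqref{linear} and induction, $\Phi_\tau\in\cL'$. The same alternative holds for the diagonal entries of $1-J$, so the entries of $(1-J)^{-1}$ lie in $\cL'$. Differentiating \eqref{polya} gives
\begin{equation}\label{ode}
y'=\frac{u\,y}{1-y},\qquad u=\frac{(t\psi)'}{t\psi}\in\KK^\times,
\end{equation}
with $u$ regular at $r$. So $\cL'$ is closed under differentiation, and the claim follows.

Now let $F$ be critical and elementary. Then $F'$ is unbounded as $t\uparrow r$, so $F'\in\cL'\setminus\cL$. As a rational function of $y$ over $\KK$, it therefore has a pole at $y=1$. By \eqref{ode}, each further differentiation raises the order of this pole by exactly two. The derivatives $F',F'',\dots$ are thus linearly independent over $\KK$, which contains $\mathbb C(t)$.
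\end{proof}

For $0<x<1$, let $\cO_x$ be the ring of power series that extend to single-valued holomorphic functions on the disc $|t|<x$ minus some relatively closed countable set not containing $0$. Such a domain is connected. Hence $\cO_x$ is closed under differentiation, under substitution into entire functions, and under inversion of series with nonzero constant term. Put $\cO=\bigcap_{x<1}\cO_x$.

\begin{proposition}\label{single}
If $M$ is a narrow finitely generated module over $\cRT^{op}$ or $\cG_g^{op}$, then $(tH_M)''\in\cO$.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the space of functions on $\TT$ spanned by the coordinates of $\chi$, for all choices of $d$ and $k$. It contains the constants and the function $|T|$. It is also closed under products. Indeed, a product of two coordinates counts pairs of colorings, which we group according to the coloring $X$ whose red set is the union of theirs. The type of $X$ determines the type of the tree obtained by blackening the red edges in prescribed depth-first positions. So the size of each group depends only on $\tau(X)$.

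Let $\cY$ be as in Lemma \ref{wide}. For $f\in\mathcal V$, set
\[
W_f(t)=\sum_{T\in\cY}\mu(T)f(T)t^{|T|}.
\]
We claim that $W_f\in\cO$. All $W_f$ lie in $\cO_r$. It therefore suffices to show that if they all lie in $\cO_x$, then they all lie in $\cO_{\sqrt x}$.

For large $k$, the type of a pinless tree determines whether its underlying uncolored tree is in $\cY$. If it is, we speak of a $\cY$-type. Each $W_f$ is a linear combination of series $\Phi_\tau$ with $\tau$ a $\cY$-type, for suitable $d$ and $k$. The type $\top$ is not a $\cY$-type, and an expression \eqref{expr} for a $\cY$-type involves only $\cY$-types. We have
\[
\Psi=\exp\Big(\sum_{j\ge2}\frac1j\sum_T\mu(T)\,(b\chi(T))^j\,t^{j(|T|+1)}\Big).
\]
At a $\cY$-type, the coordinate of the $j$-th summand has the form $t^jW_f(t^j)$, and so lies in $\cO_{\sqrt x}$. The coordinates of $(b\chi(T))^j=\chi(\pl T^j)$ are polynomially bounded in $j(|T|+1)$. Hence, on any disc of radius less than $1$, the summands with $j$ large are holomorphic and their sum converges uniformly. It follows that $\Psi_\pi\in\cO_{\sqrt x}$ for all $\cY$-types $\pi$. Induction using \eqref{linear} gives the same for $\Phi_\tau$, proving the claim.

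Now return to the formulas in the proof of Proposition \ref{elem}. Since $M$ vanishes otherwise, we may restrict every tree appearing in them to lie in $\cY$. After expanding into monomials, each sum over one tree becomes a series $W_f(t^j)$ times a power of $t$. Split each palindrome into a half and a possible middle term. Each sum over a sequence then has as its weight a product of entries of $J_{R_1}\cdots J_{R_\ell}$ and of $J_{R_\ell}\cdots J_{R_1}$. Such a product is an entry of $\tilde J_{R_1}\cdots\tilde J_{R_\ell}$, where $\tilde J_T$ is a tensor product of copies of $J_T$ and its transpose. The sum is therefore an entry of
\[
\Big(1-\sum_{T\in\cY}\mu(T)\tilde J_T\,t^{j(|T|+1)}\Big)^{-1}.
\]
This lies in $\cO$, because the entries of $\tilde J_T$ belong to $\mathcal V$. In \eqref{rot} we apply this to the sequence $(R_2,\dots,R_m)$, treating $R_1$ as a single tree. The only remaining infinite sums are those over $j$ in $\Theta$ and in $\sum E_j'$. Their tails converge uniformly as before. Hence $(tH_M)''\in\cO$.
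\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Put $F=(tH_M)''$. If $M$ is wide, then $F$ is critical and elementary. A linear differential equation for $H_M$ would give one for $F$, contrary to Proposition \ref{nonD}. Algebraic series satisfy such equations, so $H_M$ is transcendental.

Suppose that $M$ is narrow and $H_M$ is algebraic. Then $F$ is algebraic, and there is a nonzero $q\in\Z[t]$ such that $qF$ is integral over $\Z[t]$. For each $x<1$, Proposition \ref{single} extends $qF$ to the disc $|t|<x$ minus a closed countable set, and integrality makes the extension bounded. Closed countable sets are removable for bounded holomorphic functions. So $qF$ converges for $|t|<1$.

By a theorem of Fatou \cite{Fatou}, an algebraic power series with integer coefficients that converges for $|t|<1$ is rational. Thus $F$ is rational. An algebraic function with rational derivative is rational, since it differs from its normalized trace by a constant. Applying this twice shows that $H_M$ is rational.
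\end{proof}

\section{Applications of the main theorems}

Our first application concerns average dimensions.

\begin{theorem}\label{mean}
Let $M$ be a finitely generated $\cG_g^{op}$-module. Consider the mean of $\dim M(G)$ over isomorphism classes of graphs of genus $g$ with $n$ edges. It decays exponentially if $M$ is narrow, and it is asymptotic to $Cn^\beta$, with $C>0$ and $\beta\in\frac12\Z$, if $M$ is wide.

If $g=0$ and $M$ is wide, then $\beta\in\{0\}\cup\{1,\frac32,2,\ldots\}$, and $\beta$ is the same whether one averages over trees, rooted trees, or Dyck paths.
\end{theorem}

\begin{proof}
Apply Theorems \ref{B} and \ref{C} to $M$ and to the trivial module, which is wide, and divide. When $g=0$, all three averages have $\beta=\alpha'+\frac32$.
\end{proof}

In particular, no finitely generated $\cT^{op}$-module has mean dimension of order $\sqrt n$. By the finite generation theorems of \cite{PR2}, Theorem \ref{mean} applies to the Betti numbers $\dim H_i(\UConf_m(G);\Q)$ of unordered configuration spaces, for fixed $i$ and $m$. It also applies to each Kazhdan--Lusztig coefficient of the matroid of $G$.

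The second application sharpens a result of \cite[Section 4]{Ramos}. There the series counting subtrees of planar rooted trees with at most $l$ leaves is shown to be algebraic, by writing it as a sum of two Hilbert series. Both modules vanish on trees with more than $l$ leaves, so they are narrow. By Theorem \ref{B}, the series is rational for every $l$.

Finally, \cite{Ramos} raises the problem of Hilbert series for the graph minor category. We can treat its full subcategory $\cG_{\le g}$ of connected graphs of genus at most $g$, studied in \cite{MR}.

\begin{theorem}
Theorem \ref{C}(1) and Theorem \ref{D} hold for finitely generated $\cG_{\le g}^{op}$-modules.
\end{theorem}

\begin{proof}
A minor morphism from a graph $G$ of genus $h$ to a graph $G_0$ deletes at most $h$ edges. It therefore factors through a contraction of $G$ onto a graph with at most $|G_0|+h$ edges. So the restriction of $M$ to each $\cG_h^{op}$, for $h\le g$, is finitely generated, and $H_M$ is the sum of the Hilbert series of these restrictions.

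The module $M$ is narrow exactly when all of its restrictions are, since finitely many excluded trees are minors of a single tree. Hence $(tH_M)''$ is elementary. It is critical if $M$ is wide, and it is small and lies in $\cO$ if $M$ is narrow. The proofs of Theorem \ref{C}(1) and Theorem \ref{D} now apply unchanged.
\end{proof}

\end{document}
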